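\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{claim}{Claim}
\newcommand{\IO}{\mathrm{IO}^{<\omega}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\twotwo}{\mathbf 2+\mathbf 2}

\title[Interval orders with no infinite antichain]{Short proofs of the structure theorems for interval orders with no infinite antichain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pouzet and Zaguia proved that an interval order with no infinite antichain is a lexicographical sum over a chain, an antichain or a prime interval order. They also proved that the prime ones are countable and scattered, and that their chains of maximal antichains attain every countable Hausdorff rank. We give short, self-contained proofs of all these results. Countability and scatteredness follow together from one colouring of the underlying chain. The decomposition is obtained without the theory of infinite modular decomposition. The examples are given by one explicit formula, which realizes every countable ordinal $\lambda\ge3$ as the chain of maximal antichains.
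\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval} of a chain is a nonempty convex subset. An \emph{interval order} is a poset isomorphic to a set of intervals of a chain, where $x<y$ means that every point of $x$ precedes every point of $y$. Thus two distinct intervals are incomparable exactly when they intersect. Let $\IO$ be the class of interval orders with no infinite antichain. A poset is \emph{scattered} if it does not embed $\QQ$. Countable means at most countable.

Consider a graph or poset on a set $V$. An element $v$ \emph{distinguishes} two other elements if it is related to them differently. The possible relations are adjacent and nonadjacent in a graph, and below, above and incomparable in a poset. A set $M\subseteq V$ is a \emph{module} if no element outside $M$ distinguishes two elements of $M$. A module $M$ is \emph{proper} if $M\ne V$. It is \emph{strong} if it is nonempty and every module meeting it contains it or is contained in it. The structure is \emph{prime} if $|V|\ge3$ and every proper module has at most one element.\footnote{Theorem~\ref{A} is trivial for smaller posets. In Theorem~\ref{C}(3) the two-element antichain must be excluded, since the disjoint sum of two two-element chains is not an interval order.}

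A partition of $V$ into modules $P_i$ defines a \emph{quotient} $Q$, in which distinct indices $i,j$ are related as the elements of $P_i$ are related to those of $P_j$. The structure is then the \emph{lexicographical sum} $\sum_{i\in Q}P_i$. An element of a poset is \emph{singular} if the elements incomparable with it form an antichain.

The main results of Pouzet and Zaguia \cite{PZ} are the following. They are Theorems 6, 3, 1 and 7 of that paper, respectively; in Theorem~\ref{B} we spell out the Gallai decomposition and include the case of posets.

\begin{theorem}\label{A}
A prime interval order with no infinite antichain is countable and scattered.
\end{theorem}

\begin{theorem}\label{B}
Let $X$ be a graph with no infinite independent set, a graph with no infinite clique, or a poset with no infinite antichain. If $X$ has at least two elements, then its maximal proper strong modules partition it. The quotient is prime, edgeless or complete for a graph, and prime, an antichain or a chain for a poset.
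\end{theorem}

\begin{theorem}\label{C}
A poset $P$ with at least two elements belongs to $\IO$ if and only if $P=\sum_{i\in Q}P_i$, where $|Q|\ge2$, each $P_i$ is a nonempty member of $\IO$, and one of the following holds:
\begin{enumerate}
\item $Q$ is a chain;
\item $Q$ is a finite antichain, and all but at most one of the $P_i$ are finite antichains;
\item $Q\in\IO$ is prime, and $P_i$ is a finite antichain for every nonsingular $i\in Q$.
\end{enumerate}
\end{theorem}

Let $AM(P)$ be the set of maximal antichains of $P$, with $A\le B$ if every $a\in A$ satisfies $a\le b$ for some $b\in B$. A poset is \emph{well-quasi-ordered} if it has no infinite antichain and no infinite strictly decreasing sequence.

\begin{theorem}\label{D}
For every countable ordinal $\alpha$ there is a well-quasi-ordered prime interval order $P$ such that the chain $AM(P)$ has Hausdorff rank $\alpha$.
\end{theorem}

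\subsection*{Previous proofs and what is new}
The only previous proofs of these theorems that we know are those of \cite{PZ}. We compare with the revised version, which already includes simplifications by a referee. Hollom \cite{H} has since proved a structure theorem for nonscattered posets with no infinite antichain, but it assumes countability.

In \cite{PZ}, the two halves of Theorem~\ref{A} have separate proofs. Countability uses the Erd\H{o}s--Dushnik--Miller theorem \cite{DM}, a theorem of Assous and Pouzet on pure posets of uncountable cofinality \cite{AP}, and five lemmas on ideals and initial segments. Scatteredness uses two constructions of modules and a nested sequence of copies of $\QQ$. Our main contribution is to replace all of this by one colouring and one claim about it.

Theorems~\ref{B} and~\ref{C} are deduced in \cite{PZ} from the theory of robust modules \cite{CD} and the classification of infinite structures with no nontrivial strong module \cite{HR}. We use neither. We keep from \cite{PZ} the idea of considering a finite maximal independent set, and observe that it makes the classical argument for Gallai's finite theorem \cite{G} work directly. The step from Theorem~\ref{B} to Theorem~\ref{C} is a condensed form of the one in \cite{PZ}.

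Theorem~\ref{D} is proved in \cite{PZ} by transfinite recursion, using a long lemma on gluing prime orders. We write the order down in one step. This gives a stronger result: $AM(P)$ can be any countable ordinal $\lambda\ge3$.

The closure step in Section~\ref{sec:A} is in the spirit of the overlap components of Fulkerson and Gross \cite{FG}. Comparing positions in a chain by the finite sets that cover them is also used by Nguyen, Scott and Seymour \cite{NSS} for line-decompositions. The map $p$ in Section~\ref{sec:D} is the ``nearest smaller value'' map familiar from Cartesian trees \cite{V}. None of the proofs below depends on a cited result.

\section{Proof of Theorem~\ref{A}}\label{sec:A}

Regard the given order $P$ as a set of intervals of a chain $C$. We may assume that $C$ is complete: embed $C$ in the chain of its initial segments and replace each interval by its convex hull. This keeps distinct intervals distinct and does not change their order. Now each $w\in P$ has \emph{endpoints} $\inf w$ and $\sup w$, which need not belong to $w$. We use two facts.
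\begin{enumerate}
\item[(i)] Each point of $C$ lies in only finitely many members of $P$, because these form an antichain.
\item[(ii)] An interval containing neither endpoint of $w$ is contained in $w$ or disjoint from $w$.
\end{enumerate}

Fix a point $e$ lying in some member of $P$. Put $E_0=\{e\}$, and obtain $E_{n+1}$ from $E_n$ by adding the endpoints of all members of $P$ that meet $E_n$. By (i), each $E_n$ is finite, and the set $W$ of members of $P$ that meet some $E_n$ is countable. A member of $P\setminus W$ contains neither $e$ nor an endpoint of a member of $W$.

Colour each point $c\in C\setminus\{e\}$ by the pair
\[
\bigl(\,\{w\in W: c\in w\},\ \text{the side of $e$ on which $c$ lies}\,\bigr).
\]
There are only countably many colours, since the first entry is a finite subset of $W$. By (ii), every member of $P\setminus W$ is contained in one colour class.

\begin{claim}
The convex hull $H$ of a colour class $Z$ contains at most one member of $P$.
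\end{claim}

\begin{proof}
Suppose $x\in P$ meets $H$ but is not contained in $H$. Then $x$ contains a point of $[a,b]$, for some $a\le b$ in $Z$, and a point outside $[a,b]$. So $x$ contains $a$ or $b$. Thus $x$ meets $Z$ without being contained in $Z$, which forces $x\in W$. All points of $Z$ lie in the same members of $W$, so $x\supseteq Z$, and hence $x\supseteq H$.

Therefore every member of $P$ not contained in $H$ either contains $H$ or lies entirely on one side of $H$. This shows that $\{x\in P:x\subseteq H\}$ is a module. It is proper because $e\notin H$. Since $P$ is prime, it has at most one element.
\end{proof}

\emph{$P$ is countable.} The set $W$ is countable, and by the Claim $P\setminus W$ has at most one member of each colour.

\emph{$P$ is scattered.} Suppose $(x_q)_{q\in\QQ}$ is a copy of $\QQ$ in $P$. For each real $t$ put $c_t=\sup\bigcup_{q<t}x_q$. If $s<t$, then each of the infinitely many $x_q$ with $s<q<t$ is contained in $[c_s,c_t]$. In particular the uncountably many points $c_t$ are distinct, so two of them have the same colour. The convex hull of that colour class contains infinitely many members of $P$, contrary to the Claim. \qed

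\section{Proofs of Theorems~\ref{B} and~\ref{C}}

It is immediate from the definition that the union of two intersecting modules is a module, as is the union of a directed family of modules. Also, the preimage of a module of a quotient is a module.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $V$ be the underlying set. Let $G$ be $X$ if $X$ is a graph, and the comparability graph of $X$ if $X$ is a poset. Complementing a graph does not change its modules, so we may assume that $G$ has no infinite independent set. ``Module'' will mean module of $X$. Every such set is also a module of $G$ and of its complement $\overline G$.

\smallskip
\emph{Case 1: $G$ and $\overline G$ are both connected.}
Let $K$ be a maximal independent set of $G$; it is finite. No proper module $M$ contains $K$. Otherwise each vertex outside $M$ would have a neighbour in $K$, and so be adjacent to all of $M$, making $\overline G$ disconnected.

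No two proper modules $M,N$ cover $V$. Otherwise fix $a\notin N$ and $b\notin M$. For all $u\notin N$ and $v\in N$ we have $v,b\in N$ and $u,a\in M$, so
\[
uv\in E(G)\iff ub\in E(G)\iff ab\in E(G).
\]
Then $G$ or $\overline G$ has no edge between $N$ and $V\setminus N$, a contradiction.

Hence the proper modules containing a given vertex $v$ form a directed family. Their union $M_v$ is a module. It is proper, since otherwise one member of the family would contain the finite set $K$. If a proper module $N$ meets $M_v$, then $N\cup M_v$ is a proper module containing $v$, so $N\subseteq M_v$. Thus the sets $M_v$ partition $V$, are strong, and are exactly the maximal proper modules. By maximality, every proper module of the quotient has at most one element. The quotient has at least three elements because $G$ and $\overline G$ are connected. So it is prime.

\smallskip
\emph{Case 2: one of $G,\overline G$, call it $\Gamma$, is disconnected.}
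The components of $\Gamma$ are modules. This needs comment only when $\Gamma$ is the incomparability graph of a poset. In that case an element outside a component is comparable with all of it, and by transitivity cannot be above one end of an edge of $\Gamma$ and below the other. The quotient by the components is edgeless, complete, an antichain or a chain.

Let $M$ be a proper module meeting two components. No edge of $\Gamma$ joins some $u\in M$ to some $v\notin M$, since $v$ would distinguish $u$ from an element of $M$ in another component. So $M$ is a union of components. This shows that the components are strong.

Such an $M$ is not itself strong. Indeed, a quotient of any of the four kinds above splits into two complementary modules separating any two given elements. So $V$ splits into two modules that both meet $M$. Neither contains $M$, and at least one is not contained in $M$. Thus the components are exactly the maximal proper strong modules.
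\end{proof}

Let $\twotwo$ be the disjoint sum of two two-element chains. By Fishburn's criterion \cite{F}, a poset is an interval order if and only if it does not embed $\twotwo$. We recall the proof. If intervals $a<x$ and $b<y$ formed a $\twotwo$, a point of $a\cap y$ would both precede and follow a point of $b\cap x$. Conversely, if there is no $\twotwo$, the sets $D(x)=\{y:y<x\}$ are nested. Choose a linear order $\preceq$ on the poset such that $x\preceq y$ implies $D(x)\subseteq D(y)$. Then $\{y:x<y\}$ is a final segment for $\preceq$ that omits $x$, and the intervals $I_x=\{y:x\preceq y,\ x\not<y\}$ represent the poset.

\begin{proof}[Proof of Theorem~\ref{C}]
If $P\in\IO$, then Theorem~\ref{B} gives $P=\sum_{i\in Q}P_i$, where $|Q|\ge2$ and $Q$ is a chain, an antichain or prime. The posets $Q$ and $P_i$ embed in $P$, so they belong to $\IO$. For both directions it therefore suffices to take such a sum, with $Q$ and all $P_i$ in $\IO$, and decide when it belongs to $\IO$.

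The sum has no infinite antichain, since an antichain meets finitely many summands, each in a finite set. It remains to decide when it embeds $\twotwo$. Call $i$ \emph{thick} if $P_i$ is not an antichain; the other summands are finite antichains. Each summand meets a copy of $\twotwo$ in a module of that copy, that is, in at most one point, in one of its two chains, or in the whole copy. A copy cannot lie in one summand or meet four. So the sum embeds $\twotwo$ if and only if
\[
\text{(a) some thick index is nonsingular,\quad or\quad (b) two thick indices are incomparable.}
\]

If $Q$ is a chain, neither can happen, which gives (1). If $Q$ is an antichain, it is finite, (a) cannot happen, and excluding (b) gives (2).

If $Q$ is prime, excluding (a) gives (3). This also excludes (b), because $Q$ has no two incomparable singular elements $i,j$. Indeed, by singularity, a third element incomparable with one of them would be incomparable with both. An element comparable with both would be above both or below both. So $\{i,j\}$ would be a proper module of $Q$.
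\end{proof}

\section{Proof of Theorem~\ref{D}}\label{sec:D}

We prove the following stronger statement.

\begin{theorem}\label{E}
For every countable ordinal $\lambda\ge3$ there is a well-quasi-ordered prime interval order $P$ with $AM(P)\cong\lambda$.
\end{theorem}

\begin{proof}
Fix an injection $f\colon\lambda\to\NN$ with $f(0)=0$ and $f(1)=1$. For $0<\xi<\lambda$ put
\[
p(\xi)=\max\{\eta<\xi: f(\eta)<f(\xi)\},\qquad J_\xi=[p(\xi),\xi].
\]
The maximum is over a finite nonempty set. Note that $J_1=\{0,1\}$, and that $0\notin J_\xi$ for $\xi\ge2$. Let $P$ consist of the intervals $J_\xi$ and all singletons $\{\xi\}$ with $\xi<\lambda$.

\smallskip
\emph{$P$ is well-quasi-ordered.} It has no infinite strictly decreasing sequence, since $x<y$ implies $\max x<\max y$. An antichain contains at most one singleton, so an infinite one would contain pairwise intersecting intervals $J_{\xi_n}$ with $\xi_0<\xi_1<\cdots$. For $n\ge1$ we would have $p(\xi_{n+1})\le\xi_0<\xi_n<\xi_{n+1}$. The definition of $p$ then gives $f(\xi_1)>f(\xi_2)>\cdots$, which is impossible.

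\smallskip
\emph{$AM(P)\cong\lambda$.} The antichain $A_\xi=\{x\in P:\xi\in x\}$ is maximal because it contains $\{\xi\}$. There are no other maximal antichains, since finitely many pairwise intersecting members of $P$ all contain the largest of their left endpoints. If $\xi<\eta$, each member of $A_\xi$ either contains $\eta$ or is below $\{\eta\}$, whereas no $x\in A_\xi$ satisfies $\{\eta\}\le x$. So $\xi\mapsto A_\xi$ is an isomorphism.

\smallskip
\emph{$P$ is prime.} Let $M$ be a module with at least two members, and let $S\subseteq\lambda$ be their union, so $|S|\ge2$. Any $x\in P$ that intersects one member of $M$ and is disjoint from another must belong to $M$. Two distinct members of $M$ differ at some point $c$, so $\{c\}\in M$. Each other singleton $\{d\}\subseteq S$ intersects a member of $M$ and is disjoint from $\{c\}$, so it is in $M$ too. It follows that
\begin{equation}\label{star}
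\text{if $x\in P$ meets $S$ and does not contain $S$, then $x\in M$, and so $x\subseteq S$.}\tag{$*$}
\end{equation}
Also $S$ is convex, since a singleton between two singletons of $M$ distinguishes them.

If $\sigma=\min S$ were positive, $J_\sigma$ would violate \eqref{star}. So $S$ is an initial segment containing $0$ and $1$. If $S\neq\lambda$, choose $\xi\in\lambda\setminus S$ with $f(\xi)$ least. Then $p(\xi)\in S$ and $0\notin J_\xi$, so $J_\xi$ violates \eqref{star}. Hence $S=\lambda$. No member of $P$ is all of $\lambda$, so \eqref{star} gives $M=P$.
\end{proof}

Theorem~\ref{D} is the case $\lambda=\omega^{1+\alpha}$, because this ordinal has Hausdorff rank $\alpha$. We check this standard fact in the convention of \cite{PZ}. There, two points of a chain are $0$-equivalent if the interval between them is finite, and $(\gamma+1)$-equivalent if it meets only finitely many $\gamma$-classes. At limit stages one takes the union of the earlier relations. The rank is the least $\gamma$ for which there is a single class.

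By induction on $\gamma$, two ordinals are $\gamma$-equivalent exactly when their Cantor normal forms agree in all terms of exponent at least $1+\gamma$. Indeed, passing from $\gamma$ to $\gamma+1$ forgets the finite coefficient of $\omega^{1+\gamma}$, and the limit step holds because normal forms have finitely many terms. So all ordinals below $\omega^{1+\alpha}$ are $\alpha$-equivalent, while for $\gamma<\alpha$ its elements $0$ and $\omega^{1+\gamma}$ are not $\gamma$-equivalent. This proves Theorem~\ref{D}. \qed

\begin{thebibliography}{99}

\bibitem{AP} R. Assous and M. Pouzet, \emph{J\'onsson posets}, Algebra Universalis 79 (2018).

\bibitem{CD} B. Courcelle and C. Delhomm\'e, \emph{The modular decomposition of countable graphs. Definition and construction in monadic second-order logic}, Theoret. Comput. Sci. 394 (2008), 1--38.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

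\bibitem{F} P. C. Fishburn, \emph{Intransitive indifference with unequal indifference intervals}, J. Math. Psych. 7 (1970), 144--149.

\bibitem{FG} D. R. Fulkerson and O. A. Gross, \emph{Incidence matrices and interval graphs}, Pacific J. Math. 15 (1965), 835--855.

\bibitem{G} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{HR} T. Harju and G. Rozenberg, \emph{Decomposition of infinite labeled 2-structures}, Lecture Notes in Comput. Sci. 812, Springer, 1994, 145--158.

\bibitem{H} L. Hollom, \emph{The structure of FAC posets and the Aharoni--Korman conjecture}, arXiv:2607.02500.

\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, \emph{Line-width and path-width}, arXiv:2509.16786.

\bibitem{PZ} M. Pouzet and I. Zaguia, \emph{The structure of interval orders with no infinite antichain}, arXiv:2411.06693.

\bibitem{V} J. Vuillemin, \emph{A unifying look at data structures}, Comm. ACM 23 (1980), 229--239.

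\end{thebibliography}

\end{document}
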